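\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\F{{\bf F}}
\def\cF{\mathscr{F}}
\def\cO{\mathscr{O}}
\def\PA{{\widehat A}}
\def\wX{{\widetilde X}}
\def\subset{\subseteq}
\def\supset{\supseteq}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}
\newtheorem{qu}[lemm]{Question}

\begin{document}
\title[Fourfolds with vanishing Euler characteristic]{Vanishing holomorphic Euler characteristic: the classification of fourfolds and a finiteness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

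\begin{abstract}
We classify smooth complex projective fourfolds $X$ of general type and maximal Albanese dimension with $\chi(X,\omega_X)=0$. Up to birational equivalence and abelian \'etale covers, they form five explicit families. The same list is complete in every dimension when the Albanese variety has at most four simple factors. With no restriction on the number $m$ of simple factors, we characterize the vanishing of $\chi(X,\omega_X)$ in terms of monodromy. We deduce that the Albanese map of a primitive variety has degree at most $m!$ and solvable monodromy group.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of {\em maximal Albanese dimension:} the image of its Albanese map $a_X:X\to\Alb(X)$ has dimension $\dim(X)$. Generic vanishing gives $\chi(X,\omega_X)\ge0$ (\cite{GL1}). Equality can hold when $X$ is of general type. The first examples, due to Ein and Lazarsfeld (\cite{EL}), are birational to quotients of a product of three bielliptic curves by the diagonal involution.

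Assume that $X$ is of general type and that $\chi(X,\omega_X)=0$. Chen, Debarre, and Jiang proved that $\Alb(X)$ has at least three simple factors and that, in dimension 3, some abelian \'etale cover of $X$ is an Ein--Lazarsfeld threefold (\cite{CDJ}, Corollary 3.5 and Theorem 5.1). Chen and Jiang extended this description to all $X$ such that $\Alb(X)$ has exactly three simple factors (\cite{CJ}, Theorem 1.1). The basic objects in this problem are the {\em primitive} varieties, those in which no proper subvariety through a very general point has a desingularization with $\chi=0$. Debarre, Jiang, and Lahoz showed in \cite{DJL} that a primitive variety whose Albanese map factors through no other variety of general type is, up to \'etale covers, birational to a quotient of a product. They deduced that $\deg(a_X)$ is divisible by the square of a prime, and they constructed primitive fourfolds for which this degree is 8 or 9. To our knowledge, there was no classification beyond three simple factors, and no upper bound on $\deg(a_X)$ for primitive $X$.

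Our main result settles the case of four simple factors, hence that of fourfolds: {\em if $X$ is of general type and maximal Albanese dimension, and if $\dim(X)\le4$ or $\Alb(X)$ has at most four simple factors, then $\chi(X,\omega_X)=0$ if and only if some abelian \'etale cover of $X$ belongs birationally to one of the five families of Example \ref{five}} (Theorem \ref{main}). One family is the relative version of the Ein--Lazarsfeld construction. The other four give primitive varieties whose Albanese maps have degree 8 or 9 and need not be Galois. No family can be omitted (Remark \ref{needed}).

The proof relies on two results which hold in all dimensions. The first, in \S\ref{scrit}, is a criterion: {\em after an abelian \'etale cover, $\chi(X,\omega_X)$ vanishes if and only if each irreducible constituent of the monodromy representation of $X$ over its image in the abelian variety comes from a proper quotient} (Theorem \ref{crit}). It is an equivariant form of \cite{CDJ}, Theorem 3.1, and is closely related to the decomposition theorems of \cite{CJ} and \cite{PPS}. It turns our problem into an analogue, for permutation representations, of the problem of covering a group by subgroups. We study this analogue in \S\ref{scov}, adapting counting arguments of Neumann and Tomkinson (\cite{Ne}, \cite{To}).

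The second, in \S\ref{sprim}, is a finiteness theorem: {\em if $X$ is primitive and $\Alb(X)$ has $m$ simple factors, then $\deg(a_X)\le m!$, every prime factor of $\deg(a_X)$ is less than $m$, and the monodromy group of $a_X$ is solvable, and even nilpotent when $a_X$ is birationally Galois} (Theorem \ref{finite}). Only finitely many monodromy groups therefore occur for primitive varieties of a given dimension. For $m\ge5$, we obtain neither an explicit list nor the optimal bound on the degree (see \S\ref{sq}).

All varieties are defined over $\C$.

\section{Notation and preliminaries}

\subsection{Abelian varieties}
The {\em length} of an abelian variety is the number of its simple factors. We treat abelian subvarieties up to isogeny: intersections are replaced with their neutral components, and a sum is {\em direct} if the sum map is an isogeny. By Poincar\'e's reducibility theorem, the usual rules of linear algebra apply, with length in place of dimension. A {\em hyperplane} is an abelian subvariety with simple quotient. For an abelian subvariety $K\subset A$, we write $K^\perp\subset\PA$ for the dual of $A/K$, and we use the same notation for the inverse correspondence.

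If $f:X\to A$ is a morphism, a {\em base change} of $f$ is the morphism $X'\to A'$, where $A'\to A$ is an isogeny and $X'$ is a component of $X\times_AA'$. Then $X'$ is an abelian \'etale cover of $X$, so that $\chi(X',\omega_{X'})$ is a positive multiple of $\chi(X,\omega_X)$. After a base change, any given direct sum decomposition of $\PA$ is dual to a product decomposition of $A$.

\subsection{Generic vanishing}\label{gv}
For a coherent sheaf $\cF$ on $A$, set
$$V_i(\cF)=\{\xi\in\PA\mid H^i(A,\cF\otimes P_\xi)\ne0\}.$$
It is a {\em GV-sheaf} if $\codim V_i(\cF)\ge i$ for all $i$. We use the following facts, where $\pi:Y\to A$ is a morphism from a smooth projective variety.
\begin{itemize}
\item For $\xi$ a torsion point of $\Pic^0(Y)$, the sheaves $R^j\pi_*(\omega_Y\otimes P_\xi)$ are torsion-free on $\pi(Y)$ and are GV-sheaves (\cite{Ko}, Theorem 2.1, and \cite{Ha}, Corollary 4.2, applied to an \'etale cover of $Y$).
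\item If $\pi$ is generically finite, these sheaves vanish for $j>0$, and the components of $V_i(\pi_*\omega_Y)$ are torsion translates of abelian subvarieties (\cite{GL2}, \cite{Si}).
\item If $\cF$ is a non-zero GV-sheaf, then $\chi(\cF)\ge0$, with equality if and only if $V_0(\cF)\ne\PA$. The locus $V_0(\cF)$ is non-empty, and any of its components of codimension $i$ is a component of $V_i(\cF)$ (\cite{PP}, \S3, especially Proposition 3.15).
\end{itemize}

\subsection{Monodromy}\label{mono}
From now on, $X$ is a smooth projective variety and $f:X\to A$ is a morphism which is generically finite onto its image $Z$. Let $A_0$ be the neutral component of the stabilizer of $Z$. For an abelian subvariety $K\subset A_0$, a {\em $K$-fiber} of $X$ is a component of a very general fiber of $X\to Z/K$. It is smooth and maps generically finitely onto a translate of $K$.

Let $U\subset Z$ be a smooth dense open subset over which $f$ is finite and \'etale, let $\Omega$ be a fiber, and let $G$ be the monodromy group. It acts faithfully and transitively on $\Omega$. We denote by $\Sigma$ the set of irreducible constituents of the representation $R=\C^\Omega$. Set $k=\C(Z)$. For a normal subgroup $N$ of $G$, let $k_N\subset\C(X)$ be the extension of $k$ that corresponds to the $G$-set $\Omega/N$.

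For $K\subset A_0$ and $z\in U$ general, let $G_K$ be the image of $\pi_1(U\cap(z+K))$ in $G$. Over a dense open subset of $Z/K$, the map $U\to Z/K$ is a topological fiber bundle with connected fibers. By the homotopy exact sequence, $G_K$ is normal in $G$, and $k_{G_K}$ is the compositum of $k$ with the algebraic closure of $\C(Z/K)$ in $\C(X)$.

A {\em branch divisor} is a prime divisor $D\subset Z$, not contained in the singular locus, around which the local monodromy is non-trivial. Let $I_D$ be the normal subgroup of $G$ generated by this local monodromy, and let $K_D$ be the neutral component of the stabilizer of $D$ in $A_0$. The divisor $D$ dominates $Z/K$ if and only if $K\not\subset K_D$.

We say that $f$ is {\em stable} if, for every $K\subset A_0$, the kernel $\Lambda_K$ of the surjection $\pi_1(U\cap(z+K))\to\pi_1(z+K)$ maps onto $G_K$.

\begin{lemm}\label{stable}
{\rm a)} Some base change of $f$ is stable. A base change of a stable morphism is stable and preserves the lengths of the orbits of the groups $G_K$. If moreover $Z=A$, it preserves $\Omega$, $G$, and the $G_K$.

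{\rm b)} If $f$ is stable, $G_K$ is generated by the $I_D$ such that $K\not\subset K_D$.
\end{lemm}

\begin{proof}
A base change replaces $\pi_1(U\cap(z+K))$ with the inverse image of a subgroup of finite index of $\pi_1(K)$, leaves $\Lambda_K$ unchanged, and replaces $\Omega$ with a subset. The quotient of $G_K$ by the image of $\Lambda_K$ is a quotient of $\pi_1(K)$ killed by $|G|$. Base change by multiplication by $|G|$ therefore gives a stable morphism. The rest of a) follows from the same description, since $G=G_A$ when $Z=A$.

The group $\Lambda_K$ is normally generated by small loops around the divisorial components of $(z+K)\smallsetminus U$. These are cut out, generically transversally, by the divisorial components of $Z\smallsetminus U$ that dominate $Z/K$. Since $G_K$ is normal, b) follows.
\end{proof}

\subsection{Kummer extensions}

\begin{lemm}\label{kummer}
Let $p$ be a prime. To each prime divisor $D$ of $A$, with connected stabilizer $K_D$, one can attach a function $u_D\in\C(A/K_D)^*$ in such a way that, for all $a\in\C(A)^*$, the functions $[p^2]^*a$ and $\prod_Du_D^{\ord_D(a)}$ agree modulo $p$th powers.
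\end{lemm}

\begin{proof}
The divisor $D$ is the pull-back of a divisor $\overline D$ on $A/K_D$. The class of $[p]^*\overline D$ is divisible by $p$, because it is algebraically equivalent to $p^2\overline D$ and $\Pic^0$ is divisible. Choose a function $v_D$ on $A/K_D$ whose divisor is congruent to $[p]^*\overline D$ modulo $p$. A $p$th root of $[p]^*a/\prod v_D^{\ord_D(a)}$ defines an \'etale cover of $A$ of degree 1 or $p$, which is split by $[p]$. Take $u_D=[p]^*v_D$.
\end{proof}

\section{A criterion for the vanishing of $\chi$}\label{scrit}

We keep the notation of \S\ref{mono}.

\begin{theo}\label{crit}
Consider the following conditions:
\begin{itemize}
\item[{\rm(i)}] $\chi(X,\omega_X)=0$;
\item[{\rm(ii)}] each $\rho\in\Sigma$ is trivial on $G_K$ for some non-zero $K\subset A_0$;
\item[{\rm(iii)}] the $k$-vector space $\C(X)$ is spanned by elements each of which is algebraic over $\C(Z/K)$ for some non-zero $K\subset A_0$.
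\end{itemize}
Then {\rm(ii)} and {\rm(iii)} are equivalent and imply {\rm(i)}. If $f$ is stable, all three are equivalent.
\end{theo}

\begin{proof}
Condition (ii) says $R=\sum_{K\ne0}R^{G_K}$, and (iii) says $\C(X)=\sum_{K\ne0}k_{G_K}$. After extending scalars from $k$ to a Galois closure of $\C(X)$, the field $k_N$ becomes the space of functions on $\Omega/N$. The two conditions are therefore equivalent.

Let $\wX$ be a smooth projective $G$-equivariant model of the Galois closure, with its morphism $\pi:\wX\to A$. Write
$$\pi_*\omega_\wX=\bigoplus_\rho\rho\otimes\cF_\rho,$$
where $\rho$ runs over all irreducible representations of $G$. The $\cF_\rho$ are GV-sheaves, and they are non-zero by the normal basis theorem. Quotient singularities being rational, a smooth model $X_H$ of $\wX/H$ satisfies, for any subgroup $H\subset G$,
\begin{equation}\label{sum}
\chi(X_H,\omega_{X_H})=\sum_\rho\dim(\rho^H)\,\chi(\cF_\rho).
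\end{equation}
Taking for $H$ the stabilizer of a point of $\Omega$, we see that (i) holds if and only if $\chi(\cF_\rho)=0$ for all $\rho\in\Sigma$. If $H=G_K$ with $K\ne0$, we may take for $X_H$ a principal $K$-bundle, and the left side of (\ref{sum}) vanishes. Thus $\chi(\cF_\rho)=0$ whenever $\rho$ is trivial on $G_K$, and (ii) implies (i).

Assume now that $f$ is stable and $\chi(\cF_\rho)=0$. By \S\ref{gv}, a component of $V_0(\cF_\rho)$ has some codimension $i>0$ and lies in $V_i(\cF_\rho)$. It is then a component of $V_i(\pi_*\omega_\wX)$, so it has the form $\xi+K^\perp$, where $\xi$ is torsion and $K\subset A$ has dimension $i$. Let $p:A\to A/K$ be the projection. The sheaves $R^jp_*(\cF_\rho\otimes P_\xi)$ are direct summands of $R^j(p\pi)_*(\omega_\wX\otimes\pi^*P_\xi)$, hence are GV-sheaves and are torsion-free on $p(Z)$. For $\eta\in K^\perp$ general, the Leray spectral sequence gives
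$$0\ne H^i(A,\cF_\rho\otimes P_{\xi+\eta})=H^0(A/K,R^ip_*(\cF_\rho\otimes P_\xi)\otimes P_\eta).$$
So $R^ip_*(\cF_\rho\otimes P_\xi)$ is non-zero at a general point $b$ of $p(Z)$. In other words, $\rho$ occurs in $H^i(\wX_b,\omega_{\wX_b}\otimes\pi^*P_\xi)$, where $\wX_b=(p\pi)^{-1}(b)$. This fiber is generically finite over its image in a translate of $K$. It therefore has dimension exactly $i$, and $K\subset A_0$. By Serre duality, $\rho^\vee$ occurs in $H^0(\wX_b,\pi^*P_{-\xi})$.

In particular, $\pi^*P_\xi$ is trivial on some component of $\wX_b$. By stability, the kernel of $\pi_1(U\cap(z+K))\to G_K$ maps onto $\pi_1(z+K)$, hence so does the fundamental group of this component. Thus $P_\xi$ is trivial on $p^{-1}(b)$. It follows that $\rho^\vee$ occurs in $H^0(\wX_b,\cO_{\wX_b})=\C^{G/G_K}$, so that $\rho$ is trivial on $G_K$.
\end{proof}

\begin{coro}\label{fib}
Assume that $f$ is stable and let $F$ be an $L$-fiber, where $L\subset A_0$. Then $F\to L$ is stable, and $\chi(F,\omega_F)=0$ if and only if each $\rho\in\Sigma$ is trivial on $G_K$ for some non-zero $K\subset L$.
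\end{coro}

\begin{proof}
The monodromy of $F\to L$ is the action of $G_L$ on one of its orbits $O$. Since $F$ is very general and $L$ has countably many abelian subvarieties $K$, the group attached to each $K$ for $F\to L$ is the image of $G_K$, and $F\to L$ is stable. By the theorem, $\chi(F,\omega_F)=0$ if and only if $\C^O=\sum_{0\ne K\subset L}(\C^O)^{G_K}$. As $G$ permutes the orbits of $G_L$ transitively and normalizes the $G_K$, this is equivalent to the same equality for $\C^\Omega$.
\end{proof}

\section{Coverings of permutation representations}\label{scov}

In this section, $G$ is any finite group acting faithfully and transitively on a set $\Omega$, and $\Sigma$ is the set of irreducible constituents of $R=\C^\Omega$. The letters $I$, $M$, $N$ denote normal subgroups of $G$.

For $S\subset\Sigma$, let $R_S\subset R$ be the sum of the corresponding isotypic components. Let $\Sigma(N)$ be the set of $\rho\in\Sigma$ that are trivial on $N$, and let $n(N)$ be the common length of the orbits of $N$. Then $R_{\Sigma(N)}=R^N$ has dimension $|\Omega|/n(N)$, and $\Sigma(MN)=\Sigma(M)\cap\Sigma(N)$. The integer
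$$n(M|N):=n(MN)/n(N)$$
is the length of the orbits of $M$ on $\Omega/N$. It divides $n(M)$.

We say that $S$ is {\em $N$-saturated} if $R_S$ is stable under multiplication by the functions in $R^N$. Since $R^N$ is stable under complex conjugation, the $N$-saturated sets form a Boolean algebra. This algebra grows with $N$ and contains $\Sigma(M)$ for all $M\subset N$.

\begin{lemm}\label{count}
If a non-empty $N$-saturated set $S$ is contained in $\Sigma(M_1)\cup\dots\cup\Sigma(M_r)$, then
$$\sum_{i=1}^r\frac1{n(M_i|N)}\ge1.$$
The inequality is strict if $S=\Sigma$ and $r\ge2$.
\end{lemm}

\begin{proof}
The space $R_S$ is the direct sum of the spaces $R_S\cap\C^O$, for $O\in\Omega/N$, and $G$ permutes them transitively. An $M_i$-invariant element is determined by one component for each orbit of $M_i$ on $\Omega/N$. Hence $\dim R_S^{M_i}\le\dim(R_S)/n(M_i|N)$. The subspaces $R_S^{M_i}$ span $R_S$, and they all contain the constants if $S=\Sigma$.
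\end{proof}

\begin{prop}\label{solv}
Assume that $\Sigma\smallsetminus\bigcup_{i=1}^r\Sigma(I_i)$ is non-empty and contained in $\Sigma(N)$. Then
\begin{itemize}
\item[{\rm a)}] every prime factor of $n(N)$ is at most $r$;
\item[{\rm b)}] $N$ is solvable;
\item[{\rm c)}] if $G$ acts freely on $\Omega$, then $N$ is nilpotent.
\end{itemize}
\end{prop}

\begin{proof}
We may assume $N\ne1$, hence $r\ge1$. For $J\subset\{1,\dots,r\}$, set $I_J=\prod_{i\in J}I_i$ and $S_J=\Sigma\smallsetminus\bigcup_{i\in J}\Sigma(I_i)$. The set $S_J$ is non-empty, $I_J$-saturated, and covered by $\Sigma(N)$ and the $\Sigma(I_i)$ for $i\notin J$.

a) Take $J$ maximal such that $n(I_J)$ has no prime factor $>r$. By Lemma \ref{count}, in its strict form if $J$ is empty, some $M$ among $N$ and the $I_i$, $i\notin J$, satisfies $n(M|I_J)\le r$. By maximality, $M=N$. We conclude because $n(N)$ divides $n(NI_J)$.

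b) Suppose $N$ is not solvable. Replacing it with the last term of its derived series, we may assume that it is perfect and non-trivial. Let $M_0\subset N$ be maximal such that $N$ acts non-trivially on $\Omega/M_0$. Replace $\Omega$ with $\Omega/M_0$, and all groups with their images. This preserves the hypothesis, since $\Sigma(N)\subset\Sigma(M_0)$. Now every non-trivial normal subgroup of $G$ contained in $N$ has the same orbits as $N$. If $I_i\cap N\ne1$, we thus have $\Sigma(I_i)\subset\Sigma(N)$ and we may discard $I_i$. So we may assume that all the $I_i$ commute with $N$.

Let $M$ be maximal among all normal subgroups of $G$ such that $N$ acts non-trivially on $\Omega/M$, and set $J=\{i\mid I_i\subset M\}$. Let $O$ be an orbit of $N$ on $\Omega/M$. The group $Q$ induced by $N$ on $O$ is non-trivial and perfect, so $|O|>2$. For $i\notin J$, the group $N$ acts trivially on $\Omega/MI_i$, so $O$ is contained in an orbit of $I_i$. As $O$ is a block, its stabilizer in $I_i$ induces on $O$ a transitive group which commutes with $Q$. Two commuting transitive groups are regular and isomorphic, and each is the centralizer of the other. The induced group is therefore perfect and independent of $i$.

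By taking commutators, we see that the stabilizer of $O$ in $I:=\bigcap_{i\notin J}I_i$ is still transitive on $O$ (we set $I=G$ if there is no such $i$). Thus $n(I|M)\ge n(N|M)=|O|>2$. But $S_J$ is $M$-saturated and contained in $\Sigma(N)\cup\Sigma(I)$, which contradicts Lemma \ref{count}.

c) Suppose $N$ is not nilpotent. Dividing $G$ by a suitable normal subgroup contained in $N$, we may assume that the last term $M\ne1$ of the lower central series of $N$ lies in every non-trivial normal subgroup of $G$ contained in $N$. Set $J=\{i\mid I_i\cap N=1\}$. Then $S_J\subset\Sigma(M)$, so $n(M|I_J)=1$ by Lemma \ref{count}. Since the action is free, this means $M\subset I_J$. This is absurd, because $I_J$ centralizes $N$ whereas $[N,M]=M$.
\end{proof}

A covering is {\em irredundant} if none of its members can be removed. The next result is the counterpart of the classical description of groups that are unions of three or four subgroups (see \cite{Ne}).

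\begin{prop}\label{small}
Let $\Sigma=\bigcup_{i=1}^r\Sigma(M_i)$ be an irredundant covering, with $M_i\ne1$, and set $d=n(M_1\cdots M_r)$. Then $r\ge3$. If $r=3$, we have $d=4$ and $n(M_i)=2$ for all $i$. If $r=4$, one of the following holds after renumbering:
\begin{itemize}
\item[{\rm(i)}] $d=9$, and $n(M_i)=3$ and $n(M_iM_j)=9$ for all $i\ne j$;
\item[{\rm(ii)}] $d=8$, and the Boolean algebra generated by the $\Sigma(M_i)$ has eight atoms;
\item[{\rm(iii)}] $d=8$, $n(M_1)=n(M_2)=2$, and $n(M_1M_2)=n(M_3)=n(M_4)=4$.
\end{itemize}
\end{prop}

\begin{proof}
The strict inequality in Lemma \ref{count} gives $r\ge3$. Set $\Sigma_i=\Sigma(M_i)$ and give each $S\subset\Sigma$ the weight $d\dim(R_S)/|\Omega|$. The sets $\Sigma$, $\Sigma_i$, and $\Sigma_i\cap\Sigma_j$ have integral weights
$$d,\qquad a_i=d/n(M_i),\qquad a_{ij}=d/n(M_iM_j).$$
Lemma \ref{count}, applied to the complement of the union of $r-1$ of the $\Sigma_i$, shows that the product of any $r-1$ of the $M_i$ has orbits of length $d$. So the intersection of any $r-1$ of the $\Sigma_i$ equals $\bigcap_i\Sigma_i$ and has weight 1.

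If $r=3$, the lemma applied to $\Sigma\smallsetminus\Sigma_i$ gives $a_i\le2$, and $a_i>1$ by irredundancy. Hence $a_i=2$ and $d=1+\sum(a_i-1)=4$.

Let $r=4$. The lemma applied to $\Sigma\smallsetminus(\Sigma_i\cup\Sigma_j)$ gives $a_{ij}\le2$. Form the graph on $\{1,2,3,4\}$ whose edges are the pairs with $a_{ij}=2$. Let $e$ be the number of edges and let $e_i$ be the valence of $i$. The part of $\Sigma_i$ lying in no other $\Sigma_j$ has weight $a_i-1-e_i>0$. The lemma applied to $\Sigma\smallsetminus\Sigma_i$ gives $a_i\le\sum_{j\ne i}a_{ij}=3+e_i$. Finally, $n(M_j|M_i)=a_i/a_{ij}$ is an integer dividing $n(M_j)=d/a_j$. Altogether,
$$a_i\in\{e_i+2,e_i+3\},\quad a_{ij}\mid a_i,\quad a_ia_j\mid da_{ij},\quad d=\sum a_i-3-e\le15.$$

Assume $e=0$. If two of the $a_i$ equal 2, then $4\mid d$ and $5\le d\le7$. If exactly one does, then $3\mid d$ and $d=8$. Both are absurd, so all $a_i$ equal 3 and we are in case (i).

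Assume $e>0$. We have $a_i=4$ if $e_i\in\{1,2\}$, and $a_i=6$ if $e_i=3$. If $a_1=6$, then $3a_j\mid d$ for $j>1$, so $a_j=4$, $d=12$, and $e=3$. The vertices 2 and 3 are then not adjacent, which gives $16\mid12$. So $a_i=4$ for all non-isolated vertices. An edge now gives $16\mid2d$, hence $d=8$. It follows that any two non-isolated vertices are adjacent and that $a_i=2$ for the isolated ones. Either there is a single edge, which is case (iii), or the edges form a triangle. In the latter case, the atoms are $\bigcap_i\Sigma_i$, one set for each edge, and one set for each vertex. This is case (ii).
\end{proof}

\section{Primitive varieties}\label{sprim}

As in \cite{CJ} and \cite{DJL}, a variety $X$ of general type and maximal Albanese dimension with $\chi(X,\omega_X)=0$ is {\em primitive} if the desingularizations $F$ of the proper subvarieties through a very general point of $X$ satisfy $\chi(F,\omega_F)>0$. It is convenient to work with the following condition on $f:X\to A$.

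\smallskip
\noindent(P)\quad{\em $f$ is stable and surjective, $X$ is of general type, $\chi(X,\omega_X)=0$, and $\chi(F,\omega_F)>0$ for every $L$-fiber $F$ with $L\ne A$.}

\begin{lemm}\label{red}
Let $X$ be of general type with $\chi(X,\omega_X)=0$.

{\rm a)} If $f$ is stable, there is a non-zero $L\subset A_0$ whose $L$-fibers $F\to L$ satisfy {\rm(P)}.

{\rm b)} If $X$ is primitive, any stable base change of $a_X$ satisfies {\rm(P)}. Conversely, if $f$ satisfies {\rm(P)}, then $X$ is primitive and $f$ is its Albanese map.
\end{lemm}

\begin{proof}
By Theorem \ref{crit} and Corollary \ref{fib}, the $A_0$-fibers have $\chi=0$. For a), take $L\subset A_0$ minimal such that the $L$-fibers have $\chi=0$. Primitivity is invariant under \'etale covers. If $X$ is primitive, the $L$-fibers are therefore the whole variety, and $Z$ is a translate of $L$. For a base change of $a_X$, this forces $L=A$.

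Assume (P). If a proper subvariety through a very general point had $\chi=0$, then by a), applied after a base change, its $K$-fibers would have $\chi=0$ for some $K\subsetneq A$. They are birational to $K$-fibers of $X$, which contradicts (P). So $X$ is primitive and $a_X$ is surjective. The isogeny $\Alb(X)\to A$ is an isomorphism, because stability implies that $\pi_1(X)$ maps onto $\pi_1(A)$.
\end{proof}

\begin{theo}\label{finite}
Let $X$ be a primitive variety and let $m$ be the number of simple factors of $\Alb(X)$. Then
\begin{itemize}
\item[{\rm a)}] $\deg(a_X)\le m!$, and every prime factor of $\deg(a_X)$ is less than $m$;
\item[{\rm b)}] the monodromy group of $a_X$ is solvable, and it is nilpotent if the extension $\C(X)/\C(\Alb(X))$ is Galois.
\end{itemize}
\end{theo}

A base change of $a_X$ preserves the degree and replaces the monodromy group with a transitive normal subgroup with abelian quotient. In the Galois case, this subgroup is the whole group. So we assume for the rest of this section that $f:X\to A$ satisfies (P) and that $A$ has length $m$.

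Set $V=\PA$ and, for each branch divisor $D$, set $V_D=K_D^\perp\ne0$. A {\em mark} is a pair $x=(\ell_x,I_x)$, where $I_x=I_D$ for some branch divisor $D$ and $\ell_x$ is a simple abelian subvariety of $V_D$. A {\em basis} is a sequence of marks such that $V$ is the direct sum of the $\ell_x$. For an abelian subvariety $W\subset V$ and $\rho\in\Sigma$, set
$$N_W=\prod_{\ell_x\not\subset W}I_x,\qquad V(\rho)=\sum_{\rho\notin\Sigma(I_x)}\ell_x.$$
By Lemma \ref{stable}.b), we have $N_{K^\perp}=G_K$, and in particular $N_0=G$. Moreover, $N_{W\cap W'}=N_WN_{W'}$, and $\rho$ is trivial on $N_W$ if and only if $V(\rho)\subset W$. The following properties hold.
\begin{itemize}
\item[(A)] The $\ell_x$ generate $V$.
\item[(B)] $V(\rho)\ne V$ for all $\rho\in\Sigma$.
\item[(C)] For each simple $\ell\subset V$, there is $\rho\in\Sigma$ with $V(\rho)\oplus\ell=V$. Equivalently, those $V(\rho)$ that are hyperplanes have intersection 0.
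\end{itemize}
Indeed, if (A) failed, $G_K$ would be trivial for some $K\ne0$. The $K$-fibers would be birational to $K$, which is impossible since $X$ is of general type. Property (B) is Theorem \ref{crit}, and (C) is Corollary \ref{fib} for $L=\ell^\perp$.

Let $q$ be the largest of the integers $n(I_x)$ and set
$$\Phi(r)=\prod_{j=1}^r\min(j,q)\le r!.$$
The induction in the next lemma is modeled on the usual proof of the theorems of Hall and Rado on transversals (\cite{Ra}).

\begin{lemm}\label{rado}
Let $U\subset W$ be abelian subvarieties of $V$, with $W/U$ of length $r$. Let $N\supset N_W$ be a normal subgroup and let $S\subset\Sigma$ be non-empty and $N$-saturated. Assume that
$$n(N_{W'}|N)>\Phi(r)/\Phi(r'+1)$$
whenever $U\subset W'\subsetneq W$, where $r'$ is the length of $W'/U$. Then there are marks $x_1,\dots,x_r$ with $W=U\oplus\ell_{x_1}\oplus\dots\oplus\ell_{x_r}$, and an element of $S$ which is non-trivial on each $I_{x_i}$.
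\end{lemm}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial.

Suppose first that there is $T$ with $U\subsetneq T\subsetneq W$ and $n(N_T|N)\le\Phi(r)/\Phi(t)$, where $t$ is the length of $T/U$. Since
$$\Phi(r)/\Phi(r'+1)\ge\Phi(r-t)/\Phi(r'-t+1)\qquad(t\le r'<r),$$
the induction hypothesis applies to $(T\subset W,N,S)$ and yields $r-t$ marks. Their groups are contained in $N_T$. The set $S'$ of elements of $S$ that are non-trivial on all these groups is thus non-empty and $NN_T$-saturated. For $U\subset W'\subsetneq T$, we have
$$n(N_{W'}|NN_T)=n(N_{W'}|N)/n(N_T|N)>\Phi(t)/\Phi(r'+1).$$
The induction hypothesis applies to $(U\subset T,NN_T,S')$ and yields the remaining $t$ marks.

Suppose now that there is no such $T$. Let $W'$ be generated by $U$ and the $\ell_x\subset W$ such that $n(I_x|N)>1$. Then $n(N_{W'}|N)=1$, hence $W'=W$ by assumption. Choose $r$ of these marks with $W=U\oplus\bigoplus\ell_{x_i}$. If the sets $\Sigma(I_{x_i})$ do not cover $S$, we are done. Otherwise, by Lemma \ref{count}, one of these marks $x$ satisfies
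$$1<n(I_x|N)\le\min(r,q).$$
By the same lemma, the $NI_x$-saturated set $S'=S\smallsetminus\Sigma(I_x)$ is non-empty. For $U+\ell_x\subset W'\subsetneq W$, we have $n(N_{W'}|N)>\Phi(r)/\Phi(r')$ because there is no $T$ as above. Hence
$$n(N_{W'}|NI_x)\ge n(N_{W'}|N)/n(I_x|N)>\Phi(r-1)/\Phi(r').$$
We conclude by applying the induction hypothesis to $(U+\ell_x\subset W,NI_x,S')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We prove the sharper inequality
\begin{equation}\label{bound}
|\Omega|\le\Phi(m).
\end{equation}
Choose $W\subset V$ of minimal length $r$ such that $n(N_W)\le\Phi(m)/\Phi(r)$; note that $V$ itself satisfies this inequality. We must show that $r=0$. If $r>0$, there is by (C) some $\rho$ with $V(\rho)+W=V$. Consider the marks $x$ such that $\ell_x\not\subset W$ and $\rho\notin\Sigma(I_x)$, and let $S$ be the set of $\sigma\in\Sigma$ that are non-trivial on all their groups. This set contains $\rho$ and is $N_W$-saturated. Each $\sigma\in S$ satisfies $V(\sigma)+W=V$, hence $W\not\subset V(\sigma)$ by (B). The conclusion of Lemma \ref{rado} therefore fails for $(0\subset W,N_W,S)$. So there is $W'\subsetneq W$, of length $r'$, with
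$$n(N_{W'})=n(N_{W'}|N_W)\,n(N_W)\le\Phi(m)/\Phi(r'+1)\le\Phi(m)/\Phi(r').$$
This contradicts the minimality of $r$ and proves (\ref{bound}).

Now let $W=V(\rho)$ be a hyperplane. Write $W=\bigoplus_{i=1}^{m-1}\ell_{x_i}$, where $\rho$ is non-trivial on each $I_{x_i}$. By (B), any $\sigma\in\Sigma$ that is non-trivial on each $I_{x_i}$ satisfies $V(\sigma)=W$, hence lies in $\Sigma(N_W)$. Proposition \ref{solv} thus applies to $N_W$, with $r=m-1$. By (C), the group $G$ is the product of these normal subgroups $N_W$, and $|\Omega|$ divides the product of the $n(N_W)$. The remaining assertions follow, since a product of solvable (resp.\ nilpotent) normal subgroups is solvable (resp.\ nilpotent).
\end{proof}

For small $m$, we use the following coverings. Given a basis $x_1,\dots,x_m$, set $W_i=\ell_{x_1}+\dots+\ell_{x_i}$. Let $M_i$ be generated by the $I_x$ such that $\ell_x\subset W_i$ and $\ell_x\not\subset W_{i-1}$. If $\rho$ is non-trivial on every $M_i$, then $V(\rho)=V$. By (B), we obtain
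\begin{equation}\label{flag}
I_{x_i}\subset M_i,\qquad G=M_1\cdots M_m,\qquad\Sigma=\Sigma(M_1)\cup\dots\cup\Sigma(M_m).
\end{equation}
This gives a short proof of the following statement, which is contained in \cite{CDJ} and \cite{CJ}.

\begin{lemm}\label{three}
We have $m\ge3$. If $m=3$, then $A=K_1\oplus K_2\oplus K_3$, where the $K_i$ are simple, $n(G_{K_i})=2$, and $n(G_{K_i+K_j})=|\Omega|=4$ for $i\ne j$.
\end{lemm}

\begin{proof}
Proposition \ref{small} and (\ref{flag}) give $m\ge3$. If $m=3$, they give $|\Omega|=4$ and $\Sigma=\{1,\alpha_1,\alpha_2,\alpha_3\}$, where $\Sigma(M_i)=\{1,\alpha_i\}$. By (C), the $V(\alpha_i)$ are hyperplanes with intersection 0. Take $K_i=V(\alpha_i)^\perp$, so that $\Sigma(G_{K_i})=\{1,\alpha_i\}$.
\end{proof}

\section{Four simple factors and the 4-dimensional case}\label{sfour}

We begin by describing the five families through their function fields.

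\begin{exam}\label{five}
Let $K,K_1,\dots,K_4$ be simple abelian varieties. All rational functions below are non-zero. We say that a smooth projective variety is {\em of type} (a), \dots, (e) if its function field has the corresponding form.
\begin{itemize}
\item[(a)] $\C(Y\times K_1\times K_2\times K_3)\bigl(\sqrt{u_1u_2},\sqrt{u_2u_3}\,\bigr)$, where $Y$ is a point or a variety of maximal Albanese dimension, and $u_i\in\C(Y\times K_i)$.
\smallskip
\item[(b)] $\C(K_1\times\dots\times K_4)\bigl(\sqrt[3]{u_1u_3u_4},\sqrt[3]{u_2u_3/u_4}\,\bigr)$, where $u_i\in\C(K_i)$.
\smallskip
\item[(c)] $\C(K_1\times\dots\times K_4)\bigl(\sqrt{u_3u_4},\sqrt{u_1u_2u_3},\sqrt{u_1v}\,\bigr)$, where $u_i\in\C(K_i)$ and $v\in\C(K_3\times K_4)(\sqrt{u_3u_4})$.
\smallskip
\item[(d)] $\C(K_1\times\dots\times K_4)\bigl(\sqrt{u_1u_2u_3},\sqrt{u_1v_2v_3},\sqrt{v_1u_2v_3}\,\bigr)$, where each of $u_i$ and $v_i$ is a function on a simple quotient of $K_i\times K_4$. The two quotients may differ.
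\smallskip
\item[(e)] $\C(K_1\times K^3)\bigl(\sqrt{h\,u_{ij}u_{jl}u_{il}}\ ;\ 1\le i<j<l\le4\bigr)$, where $h\in\C(K_1)$ and $u_{ij}$ is a function of $z_i-z_j$. Here $(z_1,z_2,z_3)\in K^3$ and $z_4=0$.
\end{itemize}
All these varieties satisfy $\chi=0$, by condition (iii) of Theorem \ref{crit}. Indeed, each field is spanned over the displayed base field by monomials in the radicals. In (a), (b), and (c), each monomial is, up to a factor from the base field, independent of one of the $K_i$. For instance, in (c), we have $\sqrt{u_1u_2u_3}\sqrt{u_1v}=u_1\sqrt{u_2u_3v}$. In (d), each non-trivial radicand is, modulo squares, either a product of three functions on simple quotients, or the function $u_iv_iu_jv_j$ on $K_i\times K_j\times K_4$. In (e), each radicand is, modulo squares, either independent of $K_1$ or one of the four displayed ones, and these are functions on quotients isomorphic to $K_1\times K^2$.

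Type (a) with $Y$ a point is the construction of \cite{EL}, and it appears with $Y$ a curve in \cite{CDJ}, Example 7.2. Fourfolds of type (b) were constructed in \cite{DJL}, as were some primitive fourfolds with Albanese map of degree 8.
\end{exam}

\begin{theo}\label{main}
Let $X$ be a smooth projective variety of general type with a morphism $f:X\to A$ to an abelian variety which is generically finite onto its image. Assume that $\dim(X)\le4$, or that $A$ has at most four simple factors. Then $\chi(X,\omega_X)=0$ if and only if some abelian \'etale cover of $X$ is of one of the types {\rm(a)--(e)}.
\end{theo}

For a fourfold, all the simple factors in (b)--(e) are elliptic curves. In (a), either $Y$ and the $K_i$ are curves, or $Y$ is a point and one of the $K_i$ is a surface. Step 1 of the proof, together with Lemma \ref{red}.b), also gives the following.

\begin{coro}\label{89}
If $X$ is primitive and $\Alb(X)$ has four simple factors, then $\deg(a_X)$ is $8$ or $9$.
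\end{coro}

\begin{proof}[Proof of the theorem]
One implication was checked in Example \ref{five}. Assume $\chi(X,\omega_X)=0$. We may take $f$ stable, and we choose $L$ as in Lemma \ref{red}.a). By Lemma \ref{three} and our hypothesis, $L$ has length 3 or 4. We write $\equiv$ for equality modulo squares.

Suppose that $L$ has length 3, and apply Lemma \ref{three} to an $L$-fiber. After a base change, $L=K_1\times K_2\times K_3$ is a direct factor of $A$, and
$$n(G_{K_i})=2,\qquad n(G_{K_i+K_j})=n(G_L)=4.$$
Let $Y$ be a smooth model of the Stein factorization of $X\to Z/L$. Then $\C(X)$ has degree 4 over $k_0:=k_{G_L}=\C(Y\times L)$, and the $k_{G_{K_i}}$ are three distinct quadratic extensions of $k_0$. By \S\ref{mono}, we may write $k_{G_{K_i}}=k_0(\sqrt{b_i})$, where $b_i$ is independent of the coordinate $z_i\in K_i$. We have $b_1\equiv b_2b_3$. Giving $z_1$ a general value, we get $b_1\equiv u_2u_3$, with $u_i\in\C(Y\times K_i)$. Then $b_3u_2\equiv b_2u_3$. Giving $z_3$ a general value, we get $b_3u_2\equiv u_1$, with $u_1\in\C(Y\times K_1)$. So $X$ is of type (a).

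Suppose from now on that $L$ has length 4. Under either hypothesis, $Z$ is a translate of $L$. We may thus assume that $A=L$ and that $f$ satisfies (P), and we use the notation of \S\ref{sprim} with $m=4$. We single out the following situation.

\smallskip
\noindent$(*)$\quad{\em We have $|\Omega|=8$, and there are normal subgroups $M_1,M_2$ with $n(M_1)=n(M_2)=2$ and $n(M_1M_2)=4$. The complement of $\Sigma(M_1)\cup\Sigma(M_2)$ consists of two characters $\alpha_3,\alpha_4$ of order $2$. For $i\in\{1,2\}$, the sum $H_i$ of the $V(\rho)$, for $\rho\in\Sigma(M_i)$, is not $V$.}
\smallskip

Step 1 reduces the problem to three cases. Steps 2 and 3 treat two of them. Steps 4 to 6 treat the last one, $G\simeq(\Z/2\Z)^3$, where the relative position of the $V_D$ matters.

\medskip\noindent{\bf Step 1.} {\em Either $G\simeq(\Z/3\Z)^2$, or $G\simeq(\Z/2\Z)^3$, or $(*)$ holds.}

Assume first that the covering (\ref{flag}) is redundant for every basis. By Proposition \ref{small}, three of the $\Sigma(M_i)$ then cover $\Sigma$, and the corresponding $M_i$ satisfy $n(M_i)=2$, hence have the same orbits as $I_{x_i}$. So every basis contains three marks $x$ with $n(I_x)=2$ such that the $\Sigma(I_x)$ cover $\Sigma$. Let $y$ be any mark. Choose $\rho$ with $V(\rho)\oplus\ell_y=V$, and complete $y$ to a basis by three marks on whose groups $\rho$ is non-trivial. These three do not give a covering, so $n(I_y)=2$.

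Thus $q=2$. For each mark $y$, the involution of $\Omega$ that exchanges the two points of each orbit of $I_y$ commutes with $G$. These involutions generate a transitive group, so $G$ acts freely. Each $I_y$ then has order 2 and is central, and $G\simeq(\Z/2\Z)^s$. We have $s\le3$ by (\ref{bound}), and $s\ge3$ because (C) requires at least four non-trivial characters.

Assume now that (\ref{flag}) is irredundant for some basis. We go through the cases of Proposition \ref{small}, where $d=|\Omega|$.

In case (i), each orbit of $M_i$ meets each orbit of $M_j$ in exactly one point. An element of $M_i$ that fixes a point therefore fixes its $M_j$-orbit pointwise. It then preserves every orbit of a third group $M_l$, so it is trivial. The $M_i$ are thus distinct normal subgroups of order 3. They commute, and $G\simeq(\Z/3\Z)^2$.

In case (ii), $R$ is the sum of eight $G$-stable lines, each stable under complex conjugation. Hence $G\simeq(\Z/2\Z)^3$.

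In case (iii), all the conditions of $(*)$ hold, except perhaps the last. For $i\in\{1,2\}$, the group induced by $G$ on the four points of $\Omega/M_i$ is imprimitive, so it is $(\Z/2\Z)^2$, cyclic of order 4, or dihedral of order 8. The field $\C(X)$ is generated by $k_{M_i}$ and the quadratic extension $k_{M_3}$. If the first possibility occurs for some $i$, we get $G\simeq(\Z/2\Z)^3$. Otherwise, each of the two induced groups has a faithful constituent $\rho_i\in\Sigma(M_i)$. Then $H_i=V(\rho_i)\ne V$ and $(*)$ holds.

\medskip
When $G\simeq(\Z/p\Z)^s$, we write $G$ additively and identify $\Sigma$ with $\Hom(G,\F_p)$. By Kummer theory, $\C(X)$ is generated by the $p$th roots of functions $a_\alpha$, for $\alpha\in\Sigma$, and each $I_D$ has a generator $g_D$ such that $\ord_D(a_\alpha)=\alpha(g_D)$ modulo $p$. For $g\ne0$, let $V_g$ be the sum of the $V_D$ such that $g_D=g$. By Lemma \ref{kummer}, we have after a base change
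\begin{equation}\label{ab}
a_\alpha=\prod_{g\ne0}u_g^{\alpha(g)},\qquad V(\alpha)=\sum_{\alpha(g)\ne0}V_g,
\end{equation}
where the first equality is modulo $p$th powers and $u_g$ is a function on the quotient of $A$ dual to $V_g$.

\medskip\noindent{\bf Step 2.} {\em If $G\simeq(\Z/3\Z)^2$, a base change of $X$ is of type {\rm(b)}.}

Let $g_1,\dots,g_4$ be $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$. Set $W_i=V_{g_i}+V_{-g_i}$ and $u_i=u_{g_i}/u_{-g_i}$. By (B), the sum $\sum_{j\ne i}W_j$ lies in a hyperplane $H_i$, and $W_i\not\subset H_i$ by (A). No $H_i$ contains the intersection of the other three, so these four triple intersections are simple, and they are the $W_i$. Hence $V=\bigoplus W_i$, and (\ref{ab}) gives type (b).

\medskip\noindent{\bf Step 3.} {\em If $(*)$ holds, a base change of $X$ is of type {\rm(c)}.}

Set $H_3=V(\alpha_3)$ and $H_4=V(\alpha_4)$. Every $V(\rho)$ lies in one of $H_1,\dots,H_4$. By (C), these are hyperplanes with intersection 0. After a base change, $A=K_1\times\dots\times K_4$, with $K_i=H_i^\perp$ simple.

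Set $k_0=k_{M_1M_2}$ and $k_i=k_{M_i}$ for $i\in\{1,2\}$. Let $k(\sqrt{a_3})$ and $k(\sqrt{a_4})$ correspond to $\alpha_3$ and $\alpha_4$. The field $\C(X)=k_1k_2$ is biquadratic over $k_0$. Neither $\sqrt{a_3}$ nor $\sqrt{a_4}$ lies in $k_1$ or $k_2$, so the third intermediate field is $k_0(\sqrt{a_3})=k_0(\sqrt{a_4})$. Hence $k_0=k(\sqrt{a_3a_4})$. The extensions $k_1$, $k_2$, $k(\sqrt{a_3})$, $k(\sqrt{a_4})$ are pulled back from $A/K_1,\dots,A/K_4$ respectively.

Let $D$ be a prime divisor. If $\ord_D(a_3)$ is odd and $\ord_D(a_4)$ is even, $D$ ramifies in $k(\sqrt{a_3})$ and in $k_0$. It is then invariant under $K_1+K_2+K_3$, so it comes from $K_4$. In the opposite case, it comes from $K_3$. If both orders are odd, $D$ is invariant under $K_3+K_4$ and ramifies in $k_1$ or in $k_2$, so it comes from $K_2$ or from $K_1$. By Lemma \ref{kummer}, we may assume
$$a_3=u_1u_2u_4,\qquad a_4=u_1u_2u_3,\qquad u_i\in\C(K_i).$$
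Then $k_0=\C(K_1\times K_2\times T)$, where $\C(T)=\C(K_3\times K_4)(\sqrt{u_3u_4})$. Write $k_i=k_0(\sqrt{b_i})$, with $b_1\in\C(K_2\times T)$ and $b_2\in\C(K_1\times T)$. In $k_0$, we have $b_2\equiv b_1u_1u_2u_3$. Giving $z_2\in K_2$ a general value, we get $b_2\equiv u_1v$, with $v\in\C(T)$. So $\C(X)=k_2(\sqrt{a_4})$ is of type (c).

\medskip
From now on, $G=(\Z/2\Z)^3$. The {\em label} of a mark $x$ is the generator of $I_x$. By (B), no $\alpha$ takes the value 1 on all four labels of a basis. This means that
\begin{equation}\label{tri}
\hbox{\em three of the four labels of any basis add up to $0$.}
\end{equation}
Call $c\in G\smallsetminus\{0\}$ {\em essential} if $\sum_{g\ne c}V_g\ne V$. If $a$ and $b$ are distinct and essential, $(*)$ holds with $M_1=\langle a\rangle$ and $M_2=\langle b\rangle$. By Step 3, we may therefore assume that {\em at most one element is essential.}

\medskip\noindent{\bf Step 4.} {\em Each $V_g$ is zero or simple.}

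Otherwise, two marks with the same label $c$ generate a subvariety $U$ of length 2. Complete them to a basis by marks $y$ and $z$, with labels $a$ and $b$. By (\ref{tri}), we have $a+b=c$, so $a\ne b$. For the same reason, any mark $x$ with $\ell_x\not\subset U+\ell_y$ has label $a+c=b$. So $b$ is essential, and so is $a$ by symmetry. This is a contradiction.

\medskip\noindent{\bf Step 5.} {\em If $V_c=0$ for some $c\ne0$, or if $V_a=V_b=V_c$ for some non-zero $a,b,c$ with $a+b=c$, a base change of $X$ is of type {\rm(d)}.}

In the second case, replace $u_a,u_b,u_c$ with $u_au_c,u_bu_c,1$, which preserves (\ref{ab}). In both cases, we then have $u_c=1$ and $\sum_{g\ne c}V_g=V$. Fix $\alpha_0$ with $\alpha_0(c)=1$. The six other non-zero elements of $G$ form three pairs $\{g_i,g_i+c\}$, where $\alpha_0(g_i)=1$. Set
$$W_i=V_{g_i}+V_{g_i+c},\qquad u_i=u_{g_i},\qquad v_i=u_{g_i+c}.$$
Let $\{i,j,l\}=\{1,2,3\}$. Property (B), for the characters that vanish on $c$, shows that $W_j+W_l$ lies in a hyperplane $H_i$. This hyperplane does not contain $W_i$. So $\ell_4=H_1\cap H_2\cap H_3$ is simple, and we can write $W_i\subset H_j\cap H_l=\ell_i\oplus\ell_4$, with $V=\ell_1\oplus\dots\oplus\ell_4$. After a base change, this is dual to a decomposition $A=K_1\times\dots\times K_4$, and $u_i$ and $v_i$ are functions on simple quotients of $K_i\times K_4$. The four characters with $\alpha(c)=1$ generate $\Sigma$, and the corresponding $a_\alpha$ are $u_1u_2u_3$, $u_1v_2v_3$, $v_1u_2v_3$, and $v_1v_2u_3$. This is type (d).

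\medskip\noindent{\bf Step 6.} {\em In the remaining case, a base change of $X$ is of type {\rm(e)}.}

All seven $V_g$ are now simple, and
\begin{equation}\label{line}
\hbox{\em $V_a$, $V_b$, and $V_{a+b}$ are never all equal.}
\end{equation}
We first show that there is an essential element. By (\ref{tri}), we can write
$$V=P_1\oplus P_2\oplus P_3\oplus Q_0,\qquad P_i=V_{g_i},\quad Q_0=V_{g_0},\quad g_1+g_2+g_3=0.$$
Set $P=P_1+P_2+P_3$ and $Q_i=V_{g_0+g_i}$. For $\{i,j,l\}=\{1,2,3\}$, property (B) reads
\begin{equation}\label{fano}
Q_i\subset Q_0+P_j+P_l,\qquad P_j+P_l+Q_j+Q_l\ne V,\qquad\sum_{t=0}^3Q_t\ne V.
\end{equation}
If $Q_i\subset P$ and $Q_l\not\subset P$, the first two relations give $Q_i\subset P_j+P_l$ and $Q_i\subset P_i+P_l$, hence $Q_i=P_l$. It follows that $P$ cannot contain exactly one of $Q_1,Q_2,Q_3$. By (\ref{line}), it cannot contain exactly two. If it contains all three, $g_0$ is essential.

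If it contains none, $Q_i$ is the graph of $\varphi_{ij}+\varphi_{il}$, where $\varphi_{ij}\in\Hom(Q_0,P_j)\otimes{\bf Q}$. The second relation in (\ref{fano}) gives $\varphi_{ji}=\varphi_{li}=:\varphi_i$. The sum $\sum Q_t$ contains the images of the three maps $\varphi_j+\varphi_l$, hence those of the maps $2\varphi_i$. Since this sum is not $V$, some $\varphi_i$ vanishes. Then $g_i$ is essential.

Let $c$ be the unique essential element, so that $V=V_c\oplus H$, with $H=\sum_{g\ne c}V_g$. Let $\alpha_1,\dots,\alpha_4$ be the characters with value 1 at $c$. Each $g\notin\{0,c\}$ is killed by exactly two of them, say $\alpha_i$ and $\alpha_j$, and this gives a bijection with the six pairs $\{i,j\}$. Write $V_{ij}$ and $u_{ij}$ for $V_g$ and $u_g$. Let $T_l$ be the sum of the three $V_{ij}$ with $l\notin\{i,j\}$. Then $V(\alpha_l)=V_c\oplus T_l$, so $T_l\ne H$, while $V(\alpha)\subset H$ for all other $\alpha$.

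By (C), three of the $T_l$, say $T_1,T_2,T_3$, have length 2 and intersection 0. For $\{i,j,l\}=\{1,2,3\}$, we obtain
$$V_{i4}=T_j\cap T_l,\qquad T_l=V_{i4}\oplus V_{j4},\qquad H=V_{14}\oplus V_{24}\oplus V_{34}.$$
Choose $T$ of length 2 with $T_4\subset T\subset H$. If $T=T_l$ for some $l\le3$, the element of $G$ that corresponds to $\{l,4\}$ is a second essential element. So $T\ne T_l$, and $V_{ij}=T\cap T_l$. If $V_{i4}\subset T$, we get $V_{i4}=V_{ij}=V_{il}$, which contradicts (\ref{line}).

Each $V_{i4}$ is therefore isogenous to $\widehat K:=H/T$ by the projection. Through these three isogenies, $H$ is identified with $\widehat K^3$, and $T$ with the kernel of the sum map. The $V_{i4}$ are the three factors, and $V_{ij}$ is the antidiagonal of the $i$th and $j$th factors. Dually, after a base change, $A=K_1\times K^3$, and the quotient dual to $V_{ij}$ is given by $z_i-z_j$, with $z_4=0$. The functions $a_{\alpha_l}$ of (\ref{ab}) are the radicands of type (e), with $h=u_c$. This completes the proof.
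\end{proof}

\section{Complements and a question}\label{sq}

\begin{rema}\label{needed}
All five types are needed in dimension 4. The product of an Ein--Lazarsfeld threefold with a curve of genus $\ge2$ is of type (a) and is not primitive. A primitive variety of type (a) has $Y$ a point, so its Albanese variety has only three simple factors.

In (b)--(e), take all the simple factors equal to an elliptic curve $E$. Let the $u_i$, $v_i$, $u_{ij}$, and $h$ be pull-backs of non-constant functions on $E$ with simple zeroes and poles. In (d), let $u_i$ be a function of $z_i$ and let $v_i$ be a function of $z_i+z_4$. In (c), choose a curve distinct from its conjugate on the double cover of $E^2$ defined by $\sqrt{u_3u_4}$. Let $v$ have order 1 along this curve and order 0 along its conjugate.

Each of these fourfolds dominates a Galois cover of $E^4$ with ample branch divisor, hence is of general type. The $V(\rho)$ can be read off from the radicands, and they satisfy (C). By Corollary \ref{fib} and Lemma \ref{red}.b), these fourfolds are primitive. They are told apart by the following invariants of the Albanese map, which are preserved by base change.
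\begin{itemize}
\item The example of type (b) has degree 9, and the others have degree 8.
\item The example of type (c) is not Galois, because a local monodromy acts as a transposition on the four conjugates of $\sqrt{u_1v}$.
\item In the example of type (d), seven distinct hyperplanes occur among the $V(\rho)$. At most four occur in type (c), and at most five in type (e).
\item In the example of type (e), five hyperplanes occur and there are seven distinct $V_D$. There are at most six distinct $V_D$ in type (d).
\end{itemize}
So none of the types (b)--(e) can be omitted. Neither can (a): it contains primitive fourfolds whose Albanese variety has three simple factors, and these have no abelian \'etale cover that maps onto an abelian variety of length 4.
\end{rema}

Let $d(m)$ be the largest degree of the Albanese map of a primitive variety whose Albanese variety has $m$ simple factors. Lemma \ref{three}, Corollary \ref{89}, and the examples above give $d(3)=4$ and $d(4)=9$. For all $m\ge3$, we have
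$$2^{m-1}\le d(m)\le m!.$$
For the lower bound, adjoin to $\C(E^m)$ the square roots of $u_i(z_i)v_i(z_m)$, for $1\le i<m$. Here each $u_i$ and each $v_i$ has a simple zero, and $v_1\cdots v_{m-1}=1$. Every $V(\alpha)$ lies in a coordinate hyperplane and each coordinate hyperplane occurs, so this variety is primitive as in Remark \ref{needed}. The bound on prime factors in Theorem \ref{finite} is attained, for each prime $p$, by the primitive $(\Z/p\Z)^2$-covers of products of $p+1$ elliptic curves constructed in \cite{DJL}.

\begin{qu}
What is the value of $d(m)$ for $m\ge5$?
\end{qu}

\begin{thebibliography}{CDJ}

\bibitem[CDJ]{CDJ} J.~A. Chen, O. Debarre, Z. Jiang, Varieties with vanishing holomorphic Euler characteristic, {\em J. Reine Angew. Math.} {\bf691} (2014), 203--227. Numbering as in arXiv:1105.3418.

\bibitem[CJ]{CJ} J.~A. Chen, Z. Jiang, Positivity in varieties of maximal Albanese dimension, {\em J. Reine Angew. Math.} {\bf736} (2018), 225--253. Numbering as in the preprint {\em Varieties with vanishing holomorphic Euler characteristic II}, arXiv:1311.4316.

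\bibitem[DJL]{DJL} O. Debarre, Z. Jiang, M. Lahoz, Rational cohomology tori, with an appendix by W.~F. Sawin, {\em Geom. Topol.} {\bf21} (2017), 1095--1130.

\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, Singularities of theta divisors and the birational geometry of irregular varieties, {\em J. Amer. Math. Soc.} {\bf10} (1997), 243--258.

\bibitem[GL1]{GL1} M. Green, R. Lazarsfeld, Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville, {\em Invent. Math.} {\bf90} (1987), 389--407.

\bibitem[GL2]{GL2} M. Green, R. Lazarsfeld, Higher obstructions to deforming cohomology groups of line bundles, {\em J. Amer. Math. Soc.} {\bf4} (1991), 87--103.

\bibitem[H]{Ha} C.~D. Hacon, A derived category approach to generic vanishing, {\em J. Reine Angew. Math.} {\bf575} (2004), 173--187.

\bibitem[K]{Ko} J. Koll\'ar, Higher direct images of dualizing sheaves I, {\em Ann. of Math.} {\bf123} (1986), 11--42.

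\bibitem[N]{Ne} B.~H. Neumann, Groups covered by finitely many cosets, {\em Publ. Math. Debrecen} {\bf3} (1954), 227--242.

\bibitem[PP]{PP} G. Pareschi, M. Popa, GV-sheaves, Fourier--Mukai transform, and generic vanishing, {\em Amer. J. Math.} {\bf133} (2011), 235--271.

\bibitem[PPS]{PPS} G. Pareschi, M. Popa, C. Schnell, Hodge modules on complex tori and generic vanishing for compact K\"ahler manifolds, {\em Geom. Topol.} {\bf21} (2017), 2419--2460.

\bibitem[R]{Ra} R. Rado, A theorem on independence relations, {\em Quart. J. Math. Oxford} {\bf13} (1942), 83--89.

\bibitem[S]{Si} C. Simpson, Subspaces of moduli spaces of rank one local systems, {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf26} (1993), 361--401.

\bibitem[T]{To} M.~J. Tomkinson, Groups covered by finitely many cosets or subgroups, {\em Comm. Algebra} {\bf15} (1987), 845--859.

\end{thebibliography}

\end{document}
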